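# Testing monotonicity on any partial order with a sublinear sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding, from independent draws, whether a distribution on a partially ordered set of size $n$ is monotone or is $\varepsilon$-far from every monotone distribution. Learning the distribution solves this problem with order $n$ draws, and some partial orders require order $n/\log n$ draws. Whether a sublinear sample suffices for every partial order has remained open. We answer positively: for fixed $\varepsilon$, a polynomial-time test succeeds with $O(n(\log\log n)^2/\log n)$ draws, which is optimal up to the factor $(\log\log n)^2$. For orders of bounded degree, we obtain the exact rate $n/(\varepsilon\log n)$. The test composes a Chebyshev polynomial with an exponential, a device introduced for one-sided contamination models, in order to detect rare violations. It is combined with a data-driven pruning of the order, which ensures that violations are not too rare.

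## 1 Introduction

Many qualitative hypotheses on a distribution amount to a list of comparisons between its atoms. Suppose for instance that customers choose among $n$ bundles of options, and that we wish to know whether adding options never makes a bundle less popular. This hypothesis compares two bundles when one contains the other, and says nothing about the other pairs. It can be checked by estimating all the frequencies, but this requires a sample as large as the catalogue.

For several particular orders, much smaller samples are known to suffice. In this work, we show that a sample of size $o(n)$ suffices whatever the order.

### 1.1 Model and objectives

#### 1.1.1 Monotone distributions

Let $(V,\preceq)$ be a known partially ordered set (poset) with $n$ elements. By a *pair* we always mean a couple $(u,v)$ with $u\prec v$. A *matching* is a set of pairs with no element in common. The *degree* of $V$ is the largest number of other elements to which a single element is comparable.

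A probability vector $p$ on $V$ is monotone if $p_u\le p_v$ for all pairs $(u,v)$. Writing $\mathcal M$ for the set of monotone probability vectors, we observe independent draws from $p$ and test

$$H_0:\ p\in\mathcal M\qquad\text{against}\qquad H_1:\ \inf_{p'\in\mathcal M}\|p-p'\|_1\ge\varepsilon .$$

Let $m^*[V,\varepsilon]$ be the smallest number of draws for which some test has both error probabilities at most $1/3$. Its maximum over all posets of size $n$ is denoted by $m^*[n,\varepsilon]$, and its maximum over those of degree at most $\Delta$ by $m^*_\Delta[n,\varepsilon]$.

#### 1.1.2 Objectives

We pursue two objectives, the first being a step towards the second.

- *Objective 1: bounded degree.* We determine $m^*_\Delta[n,\varepsilon]$ for fixed $\Delta$, and we seek a bound that grows slowly with $\Delta$.
- *Objective 2: arbitrary posets.* We decide whether $m^*[n,\varepsilon]=o(n)$ for fixed $\varepsilon$.

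### 1.2 Relation to previous literature

The problem goes back to Batu, Kumar and Rubinfeld [4], who showed that about $\sqrt n$ draws suffice for a total order. The same holds for grids of fixed dimension [1], and a sublinear bound is known for the Boolean cube [13]. In the opposite direction, Bhattacharyya, Fischer, Rubinfeld and Valiant [5] proved that $n^{1-o(1)}$ draws are needed for the poset made of $n/2$ disjoint pairs.

The closest work is that of Aliakbarpour, Gouleakis, Peebles, Rubinfeld and Yodpinyanee [2]. They raised this lower bound to order $n/\log n$ for fixed $\varepsilon$. They also obtained the upper bound $n/(\varepsilon^2\log n)$ for disjoint pairs, and extended it to bounded degree at a cost polynomial in $\Delta$. They reduced the general case to bipartite posets, but left it open. To our knowledge, the best bound valid for all posets has remained $n/\varepsilon^2$, which comes from learning $p$.

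### 1.3 Summary of our results

Table 1 gathers our bounds. For fixed $\varepsilon\le 1/120$, they give

$$\frac{n}{\log n}\ \lesssim\ m^*[n,\varepsilon]\ \le\ C(\varepsilon)\,\frac{n(\log\log n)^2}{\log n}. \tag{1}$$

This settles Objective 2 and shows that $m^*[n,\varepsilon]=n(\log n)^{-1+o(1)}$.

| | Previous upper bound | New upper bound | Lower bound |
|---|---|---|---|
| $m^*_\Delta[n,\varepsilon]$ | $\dfrac{\mathrm{poly}(\Delta)\,n}{\varepsilon^2\log n}$ | $\dfrac{n\log^2(2\Delta)}{\varepsilon\log n}$ | $\dfrac{n}{\varepsilon\log n}$ |
| $m^*[n,\varepsilon]$ | $\dfrac{n}{\varepsilon^2}$ | $\dfrac{\log^2(2/\varepsilon)}{\varepsilon^3}\,\dfrac{n(\log\log n)^2}{\log n}$ | $\dfrac{n}{\varepsilon\log n}$ |

*Table 1: Sample sizes, up to numerical constants, for $(\log n)^{-1/4}\le\varepsilon\le1/120$.*

**Bounded degree: technical aspects and connection to non-smooth functionals.** Polynomial approximation is the standard tool for gaining a logarithm in the estimation of non-smooth functionals [11, 6, 15, 16, 17]. It has also been used for testing the support size [8]. We build on a one-sided variant due to Carpentier, Delattre, Roquain and Verzelen [7]. To test whether all the means of a Gaussian vector exceed a given level, they use the function $x\mapsto T_q(2e^x-1)$, where $T_q$ is the Chebyshev polynomial of degree $q$. This function is bounded on a whole half-line, it grows very fast on the other side, and it is estimated without bias from the empirical Laplace transform.

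We apply this function to the difference of two Poisson intensities, with a damping factor that makes its estimator bounded. Thanks to its fast growth, detecting violations that affect a fraction $\beta$ of the pairs only multiplies the sample size by $\log^2(1/\beta)$. Our lower bound uses the dual extremal property of $T_q$, as in [7], together with a change of measure from [16].

**Arbitrary posets: technical aspects and connection to graph containers.** In a general poset, the fraction $\beta$ can be as small as $1/n$. We use a first sample to reweight the pairs so that $1/\beta$ becomes polylogarithmic for fixed $\varepsilon$. The reweighting is a greedy procedure whose whole run is determined by a small set of decisions, which allows a union bound. This counting argument comes from the container method of Kleitman and Winston [10], see also [3, 14]. Here the decisions are taken from noisy counts.

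### 1.4 Notation

The letters $c,c_0,c_1,c_2$ denote positive universal constants, and $a\lesssim b$ means $a\le cb$. We assume throughout that

$$n\ge n_0,\qquad (\log n)^{-1/4}\le\varepsilon\le1, \tag{2}$$

where $n_0$ is a large universal constant. All $o(1)$ terms are uniform in $\varepsilon$, $V$ and $p$.

Given $\tau>0$, we take a $\mathrm{Poi}(n\tau)$ number of draws, count the occurrences of each element, and add an independent $\mathrm{Poi}(\tau)$ variable to each count. The result, called a *$\tau$-sample*, is a family of independent variables

$$N_x\sim\mathrm{Poi}(\lambda_x),\qquad\lambda_x=\tau(1+np_x),\qquad x\in V .$$

Note that $\lambda_x\ge\tau$ and $\sum_x\lambda_x=2n\tau$. The *gap* of a pair is $g_{uv}=\lambda_u-\lambda_v=n\tau(p_u-p_v)$, and the pair is *violated* if $g_{uv}>0$.

Our tests use at most two independent $\tau$-samples, with $\tau\ge1/\log n$. They therefore need more than $4n\tau$ draws only with probability $o(1)$.

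## 2 Testing on posets of bounded degree

### 2.1 Lower bound

**Theorem 2.1.** *There is a universal constant $c>0$ such that, under (2) and for $\varepsilon\le1/120$,*
$$m^*_1[n,\varepsilon]\ge c\,\frac{n}{\varepsilon\log n}.$$

The proof is in Appendix A. For fixed $\varepsilon$, this is the bound of [2]. The factor $1/\varepsilon$ is needed to match Theorem 2.5 below.

### 2.2 Upper bound for large gaps

Large gaps can be read directly from the counts. Set $b=200/\varepsilon$ and

$$Z_0=\max_M\sum_{(u,v)\in M}(N_u-N_v-2b),$$

where the maximum runs over all matchings, including the empty one. Let $\phi_0$ be the test that rejects when $Z_0>\varepsilon n\tau/40$. We call a pair *moderate* if

$$\varepsilon\lambda_u/32\le g_{uv}\le1600/\varepsilon. \tag{3}$$

**Proposition 2.2.** *Consider any poset and any $\tau>0$. Under $H_0$, the test $\phi_0$ rejects with probability at most $0.1$. Under $H_1$, either it rejects with probability at least $0.9$, or there is a matching $M$ of moderate pairs such that*
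$$\sum_{(u,v)\in M}g_{uv}\ge\varepsilon n\tau/16. \tag{4}$$

The proof is in Section B.1. It remains to detect matchings of moderate pairs, whose counts are typically zero when $\tau$ is small.

### 2.3 Upper bound for moderate gaps

If the intensities were known, we would apply to each pair a function that is bounded when $\lambda_u\le\lambda_v$, however large $\lambda_v$ is, and that is huge when the pair is violated. Let $q=\lfloor\frac18\log n\rfloor$ and write $T_q(2z-1)=\sum_{i=0}^qa_iz^i$. For real $x,y\ge0$ and integers $k,l\ge0$, define

$$\psi(x,y)=e^{-x}\,T_q\big(2e^{(x-y)/q}-1\big),\qquad \widehat\psi(k,l)=\sum_{i=0}^qa_i\Big(\frac iq\Big)^k\Big(1-\frac iq\Big)^l,$$

with the convention $0^0=1$.

**Lemma 2.3.** *The following properties hold.*

1. *We have $|\widehat\psi|\le6^q$. If $N\sim\mathrm{Poi}(x)$ and $N'\sim\mathrm{Poi}(y)$ are independent, then $\mathbb E\,\widehat\psi(N,N')=\psi(x,y)$.*
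2. *If $x\le y$, then $|\psi(x,y)|\le1$.*
3. *If $x-y\ge s$ for some $s\in[0,q]$, then $\psi(x,y)\ge\frac12\exp(\sqrt{qs}-y)$.*

We call nonnegative weights $w=(w_{uv})_{u\prec v}$ *admissible* if

$$\sum_uw_{uv}\le1\ \text{ for all }v,\qquad\sum_vw_{uv}\le n^{1/8}\ \text{ for all }u.$$

For such weights, let $\phi_w$ be the test that rejects when

$$Z(w)=\sum_{u\prec v}w_{uv}\,\widehat\psi(N_u,N_v)>2n .$$

Its power is governed by the contribution of the violated pairs,

$$\Gamma(w)=\sum_{u\prec v:\ g_{uv}>0}w_{uv}\,\psi(\lambda_u,\lambda_v),$$

a sum of nonnegative terms by Lemma 2.3.

**Proposition 2.4.** *Let $w$ be deterministic and admissible. Under $H_0$, the test $\phi_w$ rejects with probability at most $e^{-n^{1/4}/8}$. If $\Gamma(w)\ge4n$, it accepts with probability at most $e^{-n^{1/4}/8}$.*

Both results are proved in Section B.2. Taking constant weights gives our first upper bound.

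**Theorem 2.5.** *There is a universal constant $c>0$ such that, under (2) and for all $\Delta\ge1$,*
$$m^*_\Delta[n,\varepsilon]\le c\,\frac{n\log^2(2\Delta)}{\varepsilon\log n}.$$

The proof is in Section B.3. Three regimes can be distinguished:

- for bounded $\Delta$, the bound matches Theorem 2.1 in both $n$ and $\varepsilon$;
- for fixed $\varepsilon$ and $\log\Delta=o(\sqrt{\log n})$, it is still sublinear;
- for larger $\Delta$, it no longer improves on learning, and the pairs have to be selected.

## 3 Testing on an arbitrary poset

### 3.1 Selection of the pairs

The weights cannot be chosen before seeing the data. Indeed, Fischer et al. [9] construct bipartite graphs that contain $n^{c/\log\log n}$ edge-disjoint induced matchings of linear size. Any of these matchings can be the set of violated pairs, and fixed weights give one of them a share at most $n^{-c/\log\log n}$.

We therefore rely on a random set of *marked* elements, in which elements of high intensity are over-represented. Fix $\rho,\eta\in(0,1]$, and set

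$$K=4/\eta,\qquad D=\Big(\frac{160}{\rho^2\eta^3}\Big)^2. \tag{5}$$

**Pruning procedure.** Initially, all weights are zero and all elements are *active*. We visit the elements $v\in V$, active or not, in a fixed order. Let $S_v$ be the set of elements $u\prec v$ that are active when $v$ is visited.

- *Discarding step.* If $|S_v|\ge D$ and $S_v$ contains at most $3\rho|S_v|$ marked elements, we deactivate all of $S_v$.
- *Weighting step.* Otherwise, we set $w_{uv}=1/\max(|S_v|,D)$ for all $u\in S_v$. We then deactivate every $u$ whose current load $\sum_{v'}w_{uv'}$ is at least $K$, and call it *overloaded*.

The rationale is as follows. If $v$ has few active predecessors, we can afford to keep them all. If it has many and they are often marked, a fair share of them have high intensity, and each of those is a witness against a low value at $v$. If they are seldom marked, little is lost by discarding them together.

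By construction, the output satisfies

$$\sum_uw_{uv}\le1\ \text{ for all }v,\qquad\sum_vw_{uv}\le K+1\ \text{ for all }u. \tag{6}$$

**Proposition 3.1.** *Let $A\subset H\subset V$ and $B\subset V$. Assume that the elements are marked independently, with probability at most $\rho$ outside $H$ and at least $16\rho/\eta$ in $A$. Assume also that $A\times B$ contains a matching of at least $\eta n$ pairs. Then, with probability at least $1-2e^{-2n/\sqrt D}$,*
$$\sum_{u\in H,\ v\in B,\ u\prec v}w_{uv}\ge\frac{\eta n}{4D}.$$

The proof is in Section B.4. The important point is that $D$ does not depend on the poset.

### 3.2 Upper bound

We obtain the marks from collisions, at a geometric sequence of levels. For a large enough universal constant $c_0$, let

$$\tau=c_0\,\frac{\log^2(2/\varepsilon)}{\varepsilon^3}\,\frac{(\log\log n)^2}{\log n},\qquad\gamma=\frac{\varepsilon}{256},\qquad\theta_j=\tau(1+\gamma)^j. \tag{7}$$

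Let $J$ be the largest index such that $\theta_J\le51200/\varepsilon^2$. For $1\le j\le J$, set

$$\eta_j=\frac\varepsilon{32}\Big(\frac\tau{\theta_j}\Big)^2,\qquad k_j=\Big\lceil\frac2\gamma\log\frac{16}{\eta_j}+2\theta_j\Big\rceil,\qquad\rho_j=\mathbb P\big(\mathrm{Poi}(\theta_j)\ge k_j\big).$$

Take two independent $\tau$-samples $N'$ and $N$. For each $j$, mark the elements $x$ with $N'_x\ge k_j$, and run the pruning procedure with parameters $(\rho_j,\eta_j)$. This yields weights $w^{(j)}$. The final test $\phi$ rejects if one of the tests $\phi_0,\phi_{w^{(1)}},\dots,\phi_{w^{(J)}}$, all computed from $N$, rejects.

**Theorem 3.2.** *Under (2), for any poset of size $n$, both error probabilities of $\phi$ are at most $0.1+o(1)$. Consequently, for a universal constant $c>0$,*
$$m^*[n,\varepsilon]\le c\,\frac{\log^2(2/\varepsilon)}{\varepsilon^3}\,\frac{n(\log\log n)^2}{\log n}.$$

The proof is in Section B.5. Together with Theorem 2.1, it gives (1). The test runs in polynomial time, since it consists of one maximum-weight matching and at most $\log n$ passes over the pairs.

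**Remark 3.3.** The bound is $o(n)$ over the whole range (2). We do not know whether the factor $(\log\log n)^2$ is necessary, nor the optimal dependence on $\varepsilon$ for general posets. This factor is the square of $\log D$, where $D$ is polylogarithmic in $n$ because the marks are rare. We have made no attempt to optimize the constants.

## Appendix A: Proof of the lower bound (Theorem 2.1)

### Step 1: Moment matching

**Lemma A.1.** *For any integer $r\ge1$, there are probability measures $\pi_0$ on $[0,r^2+1]$ and $\pi_1$ on $\{-1\}\cup[0,r^2+1]$ with the same first $r$ moments, such that $\pi_1(\{-1\})=1/10$ and $\int|z|\,d\pi_i\le1$ for $i=0,1$.*

*Proof.* Let $P_r(z)=T_r(2(z-1)/r^2-1)$, and let $z_0<\dots<z_r$ be the points of $[1,r^2+1]$ where $|P_r|=1$. Denote by $\ell_i$ the value at $-1$ of the $i$-th Lagrange polynomial for these nodes. Then $P(-1)=\sum_i\ell_iP(z_i)$ for every polynomial $P$ of degree at most $r$.

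Both $\ell_i$ and $P_r(z_i)$ alternate in sign. Using $\operatorname{arccosh}(1+x)\le\sqrt{2x}$, we get

$$\sum_i|\ell_i|=|P_r(-1)|=T_r(1+4/r^2)\le\cosh\sqrt8\le9 .$$

Consider the signed measure $\nu=\delta_{-1}+\sum_i(\ell_i/z_i)\delta_{z_i}$. It satisfies $\int zP(z)\,d\nu=0$ whenever $\deg P\le r$, and $|\nu|(\mathbb R)\le\int|z|\,d|\nu|\le10$. We obtain $\pi_1$ and $\pi_0$ from $\nu_+/10$ and $\nu_-/10$ respectively, by placing the missing mass at $0$. ∎

### Step 2: Construction of the priors

Let $V$ consist of $n'=\lfloor n/2\rfloor$ disjoint pairs $(u_i,v_i)$. If $n$ is odd, we add an isolated element of probability zero. Set

$$r=\lceil2\log n\rceil,\qquad h=60\varepsilon\le\tfrac12,\qquad\tau=\frac1{6e^2hr}.$$

Draw $\xi_1,\dots,\xi_{n'}$ independently from $\pi_0$ or from $\pi_1$. Define $W_{u_i}=1$, $W_{v_i}=1+h\xi_i$ and $p=W/\|W\|_1$. We always have $\|W\|_1\ge3n'/2$.

Under $\pi_0$, the vector $p$ is monotone. Under $\pi_1$, we have $\mathbb E\xi_i\le1$ and $\mathbb E\xi_i^2\le r^2+1$. By Chebyshev's inequality, with probability $1-o(1)$, at least $n'/20$ of the $\xi_i$ equal $-1$ and $\|W\|_1\le3n'$. On this event, every $p'\in\mathcal M$ satisfies

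$$\|p-p'\|_1\ge\sum_i(p_{u_i}-p_{v_i})_+\ge\frac{hn'/20}{3n'}=\varepsilon .$$

### Step 3: Total variation distance

Suppose that we observe counts with distributions $\mathrm{Poi}(\tau W_x)$, independent given $W$. Their sum is at least $\tau n'$ with probability $1-o(1)$. Given $W$ and this sum, a random ordering of the counted elements is an i.i.d. sample from $p$. Hence a valid test based on at most $\tau n'$ draws would separate the two priors with total error at most $2/3+o(1)$.

Let $U_0$ and $U_1$ denote the variable $\tau(1+h\xi)$ under $\pi_0$ and $\pi_1$. They have the same first $r$ moments. Since $hr^2\ge1$, they take values in $[0,\Lambda]$, where $\Lambda=3\tau hr^2=r/(2e^2)$. Expanding the exponential gives

$$\sum_{k\ge0}\Big|\mathbb E\frac{e^{-U_0}U_0^k}{k!}-\mathbb E\frac{e^{-U_1}U_1^k}{k!}\Big|\le\sum_{s>r}\frac{2^s}{s!}\big|\mathbb EU_0^s-\mathbb EU_1^s\big|\le\sum_{s>r}\Big(\frac{2e\Lambda}s\Big)^s\le e^{-r}\le n^{-2}.$$

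Under each prior the counts are independent, so their two joint distributions are within total variation distance $1/n$. This is a contradiction. Therefore $m^*[V,\varepsilon]>\tau n'$, which is of order $n/(\varepsilon\log n)$. ∎

## Appendix B: Proofs of upper bounds

### B.1 Proof of Proposition 2.2

Let $R_x=(|N_x-\lambda_x|-b)_+$ and $R=\sum_xR_x$. Since $(z-b)_+\le z^2/(4b)$, we have $\mathbb ER\le2n\tau/(4b)=\varepsilon n\tau/400$. By Markov's inequality, $R\le\varepsilon n\tau/40$ with probability at least $0.9$. Moreover, every pair satisfies

$$g_{uv}-4b-R_u-R_v\le N_u-N_v-2b\le g_{uv}+R_u+R_v. \tag{8}$$

Under $H_0$, this gives $Z_0\le R$, which proves the first claim.

Under $H_1$, Lemma C.1 provides a matching of violated pairs with total gap at least $\varepsilon n\tau/4$. Suppose first that its pairs with $g_{uv}>8b=1600/\varepsilon$ have total gap at least $\varepsilon n\tau/8$. Then (8) gives $Z_0\ge\varepsilon n\tau/16-R$, so $\phi_0$ rejects with probability at least $0.9$.

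Otherwise, we remove these pairs. We also remove the pairs with $g_{uv}<\varepsilon\lambda_u/32$, whose total gap is at most $\frac\varepsilon{32}\sum_x\lambda_x=\varepsilon n\tau/16$. The remaining pairs are moderate and satisfy (4). ∎

### B.2 Proofs of Lemma 2.3 and Proposition 2.4

*Proof of Lemma 2.3.* All the roots of $z\mapsto T_q(2z-1)$ are positive, so its coefficients alternate in sign. Thus $\sum_i|a_i|=T_q(3)\le6^q$, which bounds $\widehat\psi$. Since $\mathbb Ez^N=e^{-x(1-z)}$, we have

$$\mathbb E\Big[\Big(\frac iq\Big)^N\Big(1-\frac iq\Big)^{N'}\Big]=e^{-x}e^{i(x-y)/q}.$$

Summing over $i$ with the coefficients $a_i$ proves the first property.

If $x\le y$, the argument of $T_q$ lies in $[-1,1]$, which proves the second property.

For $z\ge1$, we have $T_q(2z-1)\ge\frac12(\sqrt z+\sqrt{z-1})^{2q}$. Taking $z=e^{(x-y)/q}$ with $x-y\ge s$, we get

$$\psi(x,y)\ge\tfrac12e^{-y}\big(1+\sqrt{1-e^{-s/q}}\big)^{2q}.$$

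For $t\in[0,1]$, concavity gives $1-e^{-t}\ge(1-e^{-1})t$ and $\log(1+t)\ge t\log2$. Since $2\sqrt{1-e^{-1}}\,\log2\ge1$, the third property follows. ∎

*Proof of Proposition 2.4.* The weights sum to at most $n$. By Lemma 2.3, we have $\mathbb EZ(w)\le n$ under $H_0$, and $\mathbb EZ(w)\ge\Gamma(w)-n$ in all cases.

Since $6^q\le n^{1/4}$, changing one count changes $Z(w)$ by at most $2\cdot6^q(1+n^{1/8})\le4n^{3/8}$. By Lemma C.2, a deviation of size $n$ from the mean, in a given direction, has probability at most $\exp(-2n^2/(16n^{7/4}))=e^{-n^{1/4}/8}$. ∎

### B.3 Proof of Theorem 2.5

Take $\tau=64\log^2(16\Delta)/(q\varepsilon)$ and the admissible weights $w_{uv}=1/\Delta$. We reject if $\phi_0$ or $\phi_w$ rejects. By Propositions 2.2 and 2.4, it suffices to prove that $\Gamma(w)\ge4n$ when some matching $M$ of moderate pairs satisfies (4).

Consider a moderate pair with gap $g$. By (2), we have $g\le1600/\varepsilon\le q$ and $q\varepsilon^3\gtrsim(\log n)^{1/4}$. Hence (3) gives

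$$\lambda_v\le\frac{32g}\varepsilon\le\frac{1280}{\sqrt{q\varepsilon^3}}\sqrt{qg}\le\frac12\sqrt{qg}.$$

Lemma 2.3 then yields $\psi(\lambda_u,\lambda_v)\ge\frac12e^{\sqrt{qg}/2}$.

Let $g_0=\varepsilon\tau/16$. Since $|M|\le n/2$, the pairs of $M$ with gap at least $g_0$ have total gap at least $\varepsilon n\tau/32$. Furthermore, $\sqrt{qg_0}=2\log(16\Delta)\ge4$, so $g\mapsto e^{\sqrt{qg}/2}/g$ is increasing on $[g_0,\infty)$. We conclude that

$$\Gamma(w)\ge\frac1{2\Delta}\cdot\frac{e^{\sqrt{qg_0}/2}}{g_0}\cdot\frac{\varepsilon n\tau}{32}=\frac1{2\Delta}\cdot16\Delta\cdot\frac n2=4n.\qquad∎$$

### B.4 Proof of Proposition 3.1

**Step 1: Counting the runs.** For $F\subset V$, consider the deterministic run that makes a discarding step at each $v\in F$ and a weighting step at each $v\notin F$, regardless of the marks. Its weights satisfy (6).

The actual run is the deterministic run associated with $\widehat F$, the set of its discarding steps. The sets $S_v$, $v\in\widehat F$, are disjoint and have at least $D$ elements each, so $|\widehat F|\le n/D$. The number of subsets of $V$ of size at most $n/D$ is bounded by

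$$(eD)^{n/D}\le e^{2n/\sqrt D}. \tag{9}$$

**Step 2: Deviations for a fixed run.** Fix such a subset $F$, and let $I_u$ be the indicator that $u$ is marked. For the run associated with $F$, define the deterministic sets

$$U=\bigcup_{v\in F}S_v,\qquad Y=\big\{v\notin F:\ |S_v|\ge D,\ |S_v\cap H|\le\rho|S_v|\big\}.$$

By Lemma C.2, with probability at least $1-e^{-2\rho^2n}$,

$$\sum_{u\in U\cap A}I_u\ge\frac{16\rho}\eta|U\cap A|-\rho n. \tag{10}$$

Next, we write

$$\sum_{v\in Y}\frac1{|S_v|}\sum_{u\in S_v}I_u=\sum_ub_uI_u,\qquad\text{where }b_u=\sum_{v\in Y}w_{uv}.$$

By the definition of $Y$, the expectation of this sum is at most $2\rho|Y|$. By (6), we have $\sum_ub_u^2\le(K+1)n\le5n/\eta$. Lemma C.2 then gives, with probability at least $1-e^{-\rho^2\eta^3n/40}$,

$$\sum_{v\in Y}\frac1{|S_v|}\sum_{u\in S_v}I_u\le2\rho|Y|+\frac{\rho\eta n}4. \tag{11}$$

By (5), both failure probabilities are at most $e^{-4n/\sqrt D}$. In view of (9), with probability at least $1-2e^{-2n/\sqrt D}$, the bounds (10) and (11) hold for all $F$ with $|F|\le n/D$, and in particular for $\widehat F$. We work on this event and consider the actual run.

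**Step 3: Most of the matching survives.** We bound the sizes of three exceptional sets.

- The discarded set $U$ contains at most $3\rho|U|\le3\rho n$ marked elements. Hence (10) gives $|U\cap A|\le\eta n/4$.
- Each $v\in Y$ is a weighting step with $|S_v|\ge D$, so more than a fraction $3\rho$ of $S_v$ is marked. Hence (11) gives $|Y|\le\eta n/4$.
- The total weight is at most $n$, so at most $n/K=\eta n/4$ elements are overloaded.

It follows that at least $\eta n/4$ pairs $(u,v)$ of the matching are such that $u$ is never deactivated and $v\notin Y$. For such a pair we have $u\in S_v$, and so $v$ is a weighting step.

If $|S_v|<D$, then $w_{uv}=1/D$, with $u\in A\subset H$. If $|S_v|\ge D$, then $\sum_{u'\in H}w_{u'v}>\rho\ge1/D$, because $v\notin Y$. These elements $v$ are distinct and belong to $B$, so summing over them concludes the proof. ∎

### B.5 Proof of Theorem 3.2

**Step 1: Size of the parameters.** Fix $j\le J$ and drop it from the notation. By (2) and (7), we have $1/\log n\le\tau\le\theta\lesssim\sqrt{\log n}$. Therefore

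$$J\le\log n,\qquad1/\eta\lesssim\log^4n,\qquad k\lesssim\sqrt{\log n}.$$

In particular, $K+1\le n^{1/8}$, so the weights are admissible by (6).

Since $\rho\ge e^{-\theta}(\theta/k)^k$ and $\theta\le k$, we have $\log(1/\rho)\lesssim k\log\log n$. We also have $\log(1/\eta)\le k$. By (5), it follows that

$$\theta+\log(32D/\eta)\lesssim k\log\log n. \tag{12}$$

This implies $D\le n$.

Next, $\log(1/\eta)=\log(32/\varepsilon)+2\log(\theta/\tau)\lesssim\log(2/\varepsilon)\sqrt{\theta/\tau}$. Inserting this into the definition of $k$, we deduce from (12) that

$$\theta+\log(32D/\eta)\le c_1\Big(\frac{\log(2/\varepsilon)}\varepsilon\sqrt{\frac\theta\tau}+\theta\Big)\log\log n,$$

where $c_1$ does not depend on $c_0$. On the other hand, $\sqrt{q\gamma\theta/2}\ge c_2\sqrt{\varepsilon\theta\log n}$.

Half of this lower bound exceeds the first term above as soon as $c_0\ge(2c_1/c_2)^2$. The other half exceeds the second term for $n\ge n_0$, because $\varepsilon\log n/\theta\gtrsim\varepsilon^3\log n\ge(\log n)^{1/4}$. Thus, at every level,

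$$\sqrt{q\gamma\theta/2}\ge\theta+\log(32D/\eta). \tag{13}$$

**Step 2: Type I error.** The weights are admissible and independent of $N$. We apply Proposition 2.4 conditionally on $N'$, together with Proposition 2.2. Under $H_0$, the test $\phi$ rejects with probability at most $0.1+Je^{-n^{1/4}/8}$.

**Step 3: Choice of a level.** Assume $H_1$. By Proposition 2.2, we may suppose that a matching $M$ of moderate pairs satisfies (4). We say that a pair $(u,v)$ *crosses* the level $j\ge1$ if $\lambda_v\le\theta_{j-1}$ and $\lambda_u\ge\theta_{j+1}$. By (3), a moderate pair has $\lambda_u\le51200/\varepsilon^2$, so it only crosses levels $j\le J$.

Consider a pair of $M$. Let $j_0$ be the smallest index $j\ge0$ with $\theta_j\ge\lambda_v$, and let $j_1$ be the largest index with $\theta_j\le\lambda_u$. The pair crosses all the levels $j$ with $j_0<j<j_1$. Since $\lambda_v\ge\theta_0$, we have $\theta_{j_0}\le(1+\gamma)\lambda_v$. As $\gamma\theta_j=\theta_{j+1}-\theta_j$, we obtain

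$$\sum_{j_0<j<j_1}\gamma\theta_j\ge\theta_{j_1}-\theta_{j_0+1}\ge(1-\gamma)\lambda_u-(1+3\gamma)\lambda_v\ge g_{uv}-4\gamma\lambda_u\ge\frac{g_{uv}}2,$$

where the last step uses (3).

Let $\mu_j$ be the number of pairs of $M$ that cross the level $j$. Summing over $M$ and using (4), we get $\sum_{j\le J}\gamma\theta_j\mu_j\ge\varepsilon n\tau/32$. However,

$$\sum_{j\le J}\gamma\theta_j\eta_jn=\frac{\varepsilon n\tau}{32}\sum_{j=1}^J\frac\gamma{(1+\gamma)^j}<\frac{\varepsilon n\tau}{32}.$$

Hence some level $j$ satisfies $\mu_j\ge\eta_jn$. This level is deterministic. We fix it and again drop it from the notation.

**Step 4: Type II error.** Define

$$A=\{x:\lambda_x\ge(1+\gamma)\theta\},\qquad H=\{x:\lambda_x>\theta\},\qquad B=\{x:\lambda_x\le\theta/(1+\gamma)\}.$$

By Step 3, $A\times B$ contains a matching of at least $\eta n$ pairs. Poisson distributions are stochastically increasing in their mean, so the elements outside $H$ are marked with probability at most $\rho$.

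For every integer $i\ge k$, we have

$$\frac{\mathbb P(\mathrm{Poi}((1+\gamma)\theta)=i)}{\mathbb P(\mathrm{Poi}(\theta)=i)}=(1+\gamma)^ie^{-\gamma\theta}\ge e^{\gamma k/2-\gamma\theta}\ge\frac{16}\eta .$$

So the elements of $A$ are marked with probability at least $16\rho/\eta$, and Proposition 3.1 applies. With probability at least $1-2e^{-2\sqrt n}$, the pairs in $H\times B$ carry a total weight of at least $\eta n/(4D)$.

Each of these pairs satisfies $\lambda_v\le\theta$ and $g_{uv}\ge\gamma\theta/2$. Moreover, $\gamma\theta/2\le100/\varepsilon\le q$. Lemma 2.3 and (13) then yield

$$\Gamma(w)\ge\frac{\eta n}{8D}\exp\Big(\sqrt{q\gamma\theta/2}-\theta\Big)\ge4n .$$

By Proposition 2.4, applied conditionally on $N'$, the test $\phi_w$ rejects with probability $1-o(1)$.

Finally, stopping the procedure when more than $4n\tau$ draws are required changes both error probabilities by $o(1)$. This gives the bound on $m^*[n,\varepsilon]$. ∎

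## Appendix C: Auxiliary results

The link between the distance to monotonicity and matchings is classical, see [9] for functions and [2] for distributions. We include a short proof of the version that we use.

**Lemma C.1.** *Under $H_1$, there is a matching $M$ of violated pairs such that $\sum_{(u,v)\in M}(p_u-p_v)\ge\varepsilon/4$.*

*Proof.* Scan the violated pairs by decreasing value of $p_u-p_v$, and add a pair to $M$ whenever both of its elements are still free. Let $G=\sum_{(u,v)\in M}(p_u-p_v)$. Set $y_u=y_v=p_u-p_v$ for $(u,v)\in M$, and $y_x=0$ for the unmatched elements.

Every violated pair meets a pair of $M$ whose gap is at least as large. Hence $p_u-p_v\le y_u+y_v$ whenever $u\preceq v$. Define

$$f_v=\max_{u\preceq v}\,(p_u-y_u)_+ .$$

This vector is nonnegative and monotone, and it satisfies $|f_v-p_v|\le y_v$. Thus $\|f-p\|_1\le2G$.

If $f=0$, then $G\ge1/2$. Otherwise, $f/\|f\|_1$ belongs to $\mathcal M$ and is at distance $|1-\|f\|_1|\le2G$ from $f$, so that $\varepsilon\le4G$. ∎

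**Lemma C.2** (bounded differences [12]). *Let $X$ be a function of independent random variables, which changes by at most $d_i$ when only the $i$-th variable is modified. For all $t>0$, each of the probabilities $\mathbb P(X-\mathbb EX\ge t)$ and $\mathbb P(X-\mathbb EX\le-t)$ is at most $\exp(-2t^2/\sum_id_i^2)$.*
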